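# A Short Proof of Self-stabilisation for Computational Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of situated devices are often programmed by composing distributed data structures called computational fields. Damiani and Viroli proved that, in a calculus of such fields, every program satisfying their stabilising-diffusion condition reaches a stable state that depends only on the environment. We give a short, self-contained proof of this theorem. It considers the set of states that remain possible after arbitrarily long fair evolutions, and shows that this set is a singleton by inspecting the least value on which its members disagree. This one argument gives existence of the stable state, its uniqueness and convergence to it, for the whole program at once. One of the original hypotheses, monotonicity, is not needed.

## 1. Introduction

A *computational field* assigns a value to each device of a network, and is maintained by repeated local computation. The standard example is the *gradient*, in which a device estimates its distance from a source by minimising over its neighbours' estimates, each increased by one step. Fields can be passed to other fields as inputs, so a short program may describe many interacting processes.

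To predict the outcome of such a program, one needs to know that it forgets its past. Damiani and Viroli [5, Theorem 5.3] proved that it does, provided that values are propagated by monotonic and progressive functions. Their proof uses six lemmas to enlarge a set of stabilised devices across its frontier. That construction sits inside an induction on the number of devices, which sits inside an induction on the program. Later proofs for related systems construct the limit from weighted paths [9, 11], or construct a distance for which the computation is a contraction [3, 4].

In this paper we neither construct the limit nor measure progress towards it. Call a set of fields *self-supporting* if every device state occurring in it can be recomputed from some field of the same set. We show that a finite self-supporting set has at most one element. The possible outcomes of long fair evolutions form such a set, and so do any two stable fields, which proves the theorem. The extremal step comes from the theory of routing protocols, and is credited in Section 4.

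Section 2 recalls the calculus and the stabilising-diffusion condition. Section 3 states the theorem, outlines its proof and examines the fairness assumption. Section 4 discusses related work, and Section 5 concludes. Appendix A contains the complete proof, which uses no external result.

## 2. The Calculus and the Stabilising-Diffusion Condition

This section collects what we need from [5], including the extension with pairs.

### 2.1. Syntax and Types

Expressions are given by

$$e ::= x \mid s \mid g \mid e\,?\,e:e \mid f(\bar e) \mid \langle e,e\rangle \mid \mathtt{fst}\;e \mid \mathtt{snd}\;e \mid \{e : f(@,\bar e)\},$$

where $x$ is a variable, $s$ a sensor, $g$ a ground value, and $f$ a built-in or user-defined function. The last form is a *spreading* expression. Values are ground values and pairs of values.

A program consists of finitely many non-recursive function definitions, including a closed main expression $e_{\rm main}$. We fix a well-typed program $\mathbf P$. Built-in functions are total on their types. The function $f$ of a spreading expression is *pure*, meaning that it involves neither sensors nor spreading. It therefore denotes a total function, which we also write $f$.

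Each type carries a total order that is *noetherian*: it has no infinite strictly ascending chain. Equivalently, every non-empty set of values of that type has a greatest element. A type may be infinite and need not have a least element.

### 2.2. Operational Semantics

#### 2.2.1. Device Computation

A device evaluates an expression against its sensor state $\sigma$ and its neighbours' *value-trees* for that expression. The result is a new value-tree, with the value of the expression at its root. The subtree for each subexpression is computed against the corresponding subtrees of the neighbours.

- A value evaluates to a leaf holding that value, and a sensor $s$ to a leaf holding $\sigma(s)$.
- A conditional, built-in application, projection, or pair that is not already a value evaluates all its operands, including both branches of a conditional. These give the subtrees. The root is the operation applied to their roots.
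- A call of a user-defined function evaluates its arguments, and then the function body with the argument values substituted. The body gives the last subtree, whose root is also the root of the call.
- A spreading expression $\{e_0:f(@,e_1,\dots,e_n)\}$ evaluates $e_0,\dots,e_n$, giving subtrees with roots $v_0,\dots,v_n$. If the neighbours' trees have roots $w_1,\dots,w_l$, its root is
$$\min\{v_0,\ f(w_1,v_1,\dots,v_n),\ \dots,\ f(w_l,v_1,\dots,v_n)\}.$$

#### 2.2.2. Network Evolution

An *environment* $E$ consists of a finite set $D$ of devices and, for each $\iota\in D$, a neighbour set $\tau(\iota)\subseteq D$ and a sensor state. A *field* $F$ maps each device to a value-tree, and $\langle E;F\rangle$ is a *configuration*. With $E$ understood, $\mathrm{fire}_\iota(F)$ denotes the result of evaluating $e_{\rm main}$ against the sensor state of $\iota$ and the trees $F(\kappa)$ for $\kappa\in\tau(\iota)$.

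There are two kinds of transition.

- A *firing* of $\iota$ replaces $F(\iota)$ by $\mathrm{fire}_\iota(F)$.
- An *environment change* replaces $E$. Surviving devices keep their trees, and new devices evaluate $e_{\rm main}$ with no neighbours.

A configuration is *reachable* if some sequence of transitions leads to it from the empty configuration. As in [5], only reachable configurations are considered.

### 2.3. The Self-stabilisation Property

A configuration is *stable* if no firing changes it. It is *self-stable* if it is the only stable configuration with its environment.

A *sweep* is a segment of a firing sequence in which every device fires at least once. A finite firing sequence is *$k$-fair* if it contains $k$ disjoint sweeps. We write $N\Longrightarrow_k N'$ if a $k$-fair firing sequence leads from $N$ to $N'$. This is the meaning of $k$-fairness used in the proofs of [5]. Section 3.3 compares it with the wording of the definition there.

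### 2.4. The Stabilising-Diffusion Condition

A *sort* is a refinement of a type, and we identify it with its set of values. Let $S$ be a sort with greatest element $\top$. A map $\varphi:S\to S$ is *progressive* if $\varphi(\top)=\top$ and $w<\varphi(w)$ for all $w\ne\top$.

The *stabilising-diffusion condition* [5, Section 4.3] provides, for each spreading expression $\{e_0:f(@,e_1,\dots,e_n)\}$ of $\mathbf P$, sorts $S_0,\dots,S_n$ with the following properties.

- **(V) Validity.** In every reachable configuration the value of $e_i$ lies in $S_i$, for $0\le i\le n$. Moreover, $f$ maps $S_0\times\dots\times S_n$ into $S_0$.
- **(P) Progressiveness.** For every $\bar v\in S_1\times\dots\times S_n$, the map $w\mapsto f(w,\bar v)$ is progressive on $S_0$.
- **(M) Monotonicity.** Each of these maps is nondecreasing.

## 3. Valid Sorts and Progressiveness Imply Self-stabilisation

In this section we state the theorem (Section 3.1), outline its proof (Section 3.2), and show that its fairness assumption cannot be relaxed (Section 3.3).

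### 3.1. Self-stabilisation of Network Evolution

**Theorem 3.1 (Network self-stabilisation).** *Suppose that $\mathbf P$ satisfies (V) and (P). For every reachable configuration $N$ there is $k\ge0$ such that $N\Longrightarrow_k N'$ implies that $N'$ is self-stable.*

*Proof.* See Appendix A. ∎

This is [5, Theorem 5.3] with hypothesis (M) removed. Spreading expressions may be nested arbitrarily, the topology may be directed or disconnected, and a single $k$ serves for all schedules.

### 3.2. An Outline of the Proof

Fix an environment $E$ with devices $D$. A *field of $E$* is a field $F$ such that $\langle E;F\rangle$ is reachable.

**Definition 3.2 (Self-supporting set).** A set $C$ of fields of $E$ is *self-supporting* if, for every $F\in C$ and $\iota\in D$, there is $G\in C$ with $F(\iota)=\mathrm{fire}_\iota(G)$.

The proof has three ingredients.

- **A.1 (Firing equations).** The semantics can be read as a list of equations, one for each node of the value-tree.
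- **A.2 (Finiteness).** Only finitely many fields arise from $N$ by firings.
- **A.3 (Collapse).** A finite self-supporting set has at most one element.

The sets $C_k$ of outcomes of $k$-fair evolutions decrease as $k$ grows, so A.2 gives $C_k=C_{k+1}$ for some $k$. This equality makes $C_k$ self-supporting, and A.3 applies.

### 3.3. On the Fairness Assumption

The definition printed in [5, Section 3.3] asks that, for $h\le k$, the $h$-th firing of each device be followed by at least $k-h$ firings of every other device. When each device fires exactly $k$ times, this describes $k$ successive permutations of the devices, and hence $k$ sweeps. The proofs in [5] likewise treat a $k$-fair evolution as $k$ successive evolutions in which all devices fire (see Lemma B.2 there). The following example shows that this reading is forced.

**Example 3.3 (Sweeps are necessary).** Take the type of non-positive integers, whose usual order is noetherian, and let $\mathtt{inc}(w)=\min(w+1,0)$. The program $\{\mathtt{\#src}:\mathtt{inc}(@)\}$ satisfies (V), (P) and (M).

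Let $D$ be any non-empty finite set of devices, let $\tau(\iota)=D$ for all $\iota$, and let $r\ge1$. Switch the devices on with $\mathtt{\#src}=-r$, and then change $\mathtt{\#src}$ to $0$ everywhere. All roots now hold $-r$, and a firing sets the device's root to $\mathtt{inc}(\mu)$, where $\mu$ is the least root in the network.

If all roots equal $\mu<0$, the least root stays $\mu$ until every device has fired, and at that moment all roots equal $\mu+1$. A configuration with a negative root is not stable. Hence a firing sequence ends in a stable configuration exactly when it contains $r$ disjoint sweeps.

With two devices, the sequence $a^kb^ka^k$ satisfies the printed wording but contains at most two disjoint sweeps. Taking $r=3$ shows that the theorem would be false if that wording were applied literally to arbitrary sequences.

More generally, consider any notion of $k$-fairness, depending only on the device set and the firing sequence, for which the theorem is true. By the example, for each $r$ it must guarantee $r$ sweeps for some $k$. Theorem 3.1 therefore implies the theorem for every such notion.

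## 4. Related Work and Discussion

We compare the proof with earlier proofs for fields, and then identify the ideas it takes from routing and asynchronous iteration.

### 4.1. Computational fields

The calculus and the theorem are due to Damiani and Viroli [5]. Their proof stabilises the subexpressions of a spreading expression first, and then stabilises its devices in increasing order of value. Here a single minimal counterexample replaces both stages, so no frontier or partially stabilised network has to be tracked.

Lemma A.2 also supplies a point left implicit in [5]. The configuration in which the subexpressions have settled depends on the schedule, so a bound obtained for each such configuration must still be made uniform.

Viroli, Audrito, Beal, Damiani and Pianini [11] prove self-stabilisation for a larger fragment of the field calculus, identifying the limit of its minimising pattern through least path weights. Mo, Dasgupta and Beal [9] analyse a synchronous, real-valued spreading block. They construct its stationary point from paths, and then prove uniqueness and convergence separately. Both works assume monotonicity, and both cover mechanisms outside the present calculus.

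### 4.2. Routing and asynchronous iteration

Ducourthial and Tixeuil [6] derive self-stabilisation of a generic path computation from an algebraic condition akin to progressiveness. Sobrinho [10] showed that path-vector protocols can converge without order-preserving policies.

The closest results are those of Daggitt, Gurney and Griffin [3] and of Daggitt and Griffin [4]. They prove convergence to a unique state for finite, strictly increasing routing algebras, even with delayed and lost messages. Thus, for a single spreading over a finite set with fixed inputs, it was already known that (M) can be dropped. Their proofs define heights of values and distances between states, verify contraction properties, and invoke a general convergence theorem for asynchronous iterations. To obtain Theorem 3.1 in that way, one would still have to treat infinite types and composition.

Three ideas in Appendix A have precedents.

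- Gurney [8, Theorem 10] takes the best value on which two states differ and traces it to a neighbour, in order to prove a contraction property.
- Griffin, Shepherd and Wilfong [7] separate the nodes that settle from those that keep oscillating.
- Decreasing sequences of sets of states underlie the convergence theory of Bertsekas [1] and of Üresin and Dubois [2].

Our simplification is to take the decreasing sets directly from the semantics, and to apply the extremal step once, to a whole self-supporting set of fields. No distance, candidate fixed point, general convergence theorem or composition argument is then needed.

## 5. Conclusions and Future Work

Self-stabilisation of the calculus rests on two facts. Noetherianity confines the firing evolutions of a configuration to finitely many fields, and progressiveness prevents a disagreement from sustaining itself among them.

The only bound on $k$ that the proof provides is the number of these fields, and we have not tried to improve it. It would be interesting to know whether self-supporting sets also shorten the proofs for the other patterns of [11], and whether the type-based checker of [5] becomes simpler when it no longer has to certify monotonicity.

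## Appendix A. Proof of Theorem 3.1

Throughout, $\mathbf P$ satisfies (V) and (P).

**Lemma A.1 (Firing equations).** *Every device can always fire, and all value-trees of $e_{\rm main}$ have the same finite shape. Their nodes can be numbered $1,\dots,m$ so that the following holds. Let $\theta$ be a tree computed in a transition from a reachable configuration, from a sensor state $\sigma$ and neighbour trees $\theta_1,\dots,\theta_l$. Write $\theta[p]$ for its value at position $p$. Each position is of one of two fixed kinds.*

- *At a local position, $\theta[p]$ is a fixed function of $\sigma$ and $\theta[1],\dots,\theta[p-1]$.*
- *At a spreading position,*
$$\theta[p]=\min\{\theta[p_0],\ \varphi(\theta_1[p]),\ \dots,\ \varphi(\theta_l[p])\}, \tag{1}$$
*where $p_0<p$ is fixed and the map $\varphi$ is determined by $\theta[1],\dots,\theta[p-1]$. Here $\varphi$ is progressive on a fixed sort $S_0$, which contains all values occurring at $p_0$ or $p$ in reachable configurations.*

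*Proof.* In the syntax tree of $e_{\rm main}$, recursively attach to each call of a user-defined function a copy of its body, as last child. This terminates because there is no recursion. Regard each maximal subexpression built only from variables, ground values and pairing as a leaf, since substitution turns it into a value. By the rules of Section 2.2.1, every value-tree has the resulting shape, and each node is evaluated against the same node of the neighbours' trees.

Number the nodes in post-order. Then children precede their parent, and the arguments of a call precede its body. A leaf is determined by $\sigma$ or by the arguments of the call from whose body it comes. Any other node that is not a spreading is determined by its children. All these positions are local.

A spreading node with children $p_0,\dots,p_n$ satisfies (1) with
$$\varphi(w)=f(w,\theta[p_1],\dots,\theta[p_n]).$$
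The program is well typed and its operations are total on their types, so each equation in turn yields a value of the right type. Hence evaluation always succeeds.

Finally, (V) gives $\theta[p_i]\in S_i$, so $\varphi$ is a progressive map on $S_0$ by (P). By (1) and induction on the number of transitions from the empty configuration, all values at $p$ lie in $S_0$. ∎

**Lemma A.2 (Finiteness).** *Only finitely many fields can be obtained from a reachable configuration by firings.*

*Proof.* Let $V_p$ be the set of values occurring at position $p$ in these fields, and let $I_p$ be the finite subset occurring in the starting field. It suffices to show, by induction on $p$, that $V_p$ is finite.

By the induction hypothesis, the firings involve only finitely many tuples $(\sigma,\theta[1],\dots,\theta[p-1])$. This settles the case of a local position. At a spreading position, it shows that the maps $\varphi$ used in (1) form a finite set $\Phi$.

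For $w\in S_0$, let $\mathrm{cl}(w)$ be the set of values obtained from $w$ by zero or more applications of maps in $\Phi$. Then $\mathrm{cl}(\top)=\{\top\}$, and for $w\ne\top$,
$$\mathrm{cl}(w)=\{w\}\cup\bigcup_{\varphi\in\Phi}\mathrm{cl}(\varphi(w)),\qquad\text{with every }\varphi(w)>w.$$
So there is no greatest $w$ for which $\mathrm{cl}(w)$ is infinite. By noetherianity, every $\mathrm{cl}(w)$ is finite.

By (1) and induction on the number of firings, $V_p$ is contained in the union of the sets $\mathrm{cl}(w)$ for $w$ in the finite set $I_p\cup V_{p_0}$. ∎

**Lemma A.3 (Collapse).** *A finite self-supporting set $C$ has at most one element.*

*Proof.* Suppose otherwise, and let $p$ be the first position at which two fields of $C$ differ on some device. Call a device *unsettled* if its value at $p$ is not the same in all fields of $C$.

Every tree in a field of $C$ is the result of a firing of its device, and each device has the same values before position $p$ throughout $C$. So $p$ cannot be local, and is a spreading position. Each device $\iota$ then has a value $s_\iota\in S_0$ and a progressive map $\varphi_\iota$ with the following property: for every $F\in C$ there is $G\in C$ such that
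$$F(\iota)[p]=\min\bigl(\{s_\iota\}\cup\{\varphi_\iota(G(\kappa)[p]) : \kappa\in\tau(\iota)\}\bigr). \tag{2}$$

Let $v$ be the least value held at $p$ by an unsettled device in a field of $C$. It exists because $C$ is finite. Let $\iota$ be such a device, and let $u>v$ be another of its values at $p$ in $C$.

Equation (2) for $u$ gives $v<u\le s_\iota$. Equation (2) for $v$ therefore gives $v=\varphi_\iota(w)$, where $w$ is held at $p$ by a neighbour $\kappa$ of $\iota$ in some field of $C$. Since $v\ne\top$, progressiveness gives $w<v$.

By the choice of $v$, the device $\kappa$ is not unsettled, so it holds $w$ in every field of $C$. Equation (2) for $u$ now gives $u\le\varphi_\iota(w)=v$, a contradiction. ∎

**Restatement of Theorem 3.1 (Network self-stabilisation).** *For every reachable configuration $N$ there is $k\ge0$ such that $N\Longrightarrow_k N'$ implies that $N'$ is self-stable.*

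*Proof.* Let $E$ be the environment of $N$, and put
$$C_k=\{F : N\Longrightarrow_k\langle E;F\rangle\}.$$
The sets $C_0\supseteq C_1\supseteq\cdots$ are non-empty, and they are finite by Lemma A.2. Hence $C_k=C_{k+1}$ for some $k$.

We check that $C_k$ is self-supporting. Let $F\in C_k$ and let $\iota$ be a device. Since $C_k=C_{k+1}$, some sequence with $k+1$ disjoint sweeps leads to $F$. The last firing of $\iota$ comes after the first $k$ of these sweeps. It is therefore performed in a field $G\in C_k$, and $F(\iota)=\mathrm{fire}_\iota(G)$.

By Lemma A.3, $C_k=\{F^*\}$ for a single field $F^*$. Appending a firing to a $k$-fair sequence leaves it $k$-fair, so $\langle E;F^*\rangle$ is stable.

If $\langle E;F'\rangle$ is any reachable stable configuration, then $\{F^*,F'\}$ is self-supporting, since each of the two fields supports itself. Lemma A.3 gives $F'=F^*$. Thus every $k$-fair evolution from $N$ ends in the self-stable configuration $\langle E;F^*\rangle$. ∎
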